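\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\bul}{\smallskip\noindent$\bullet$\,\,\,}

\title{On a subharmonicity criterion for Dirichlet-to-Neumann maps of
Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a linear operator on the smooth functions on a closed
connected curve $\Gamma$. We prove that $\Lambda$ is the
Dirichlet-to-Neumann map of a compact orientable surface with boundary
$\Gamma$ if and only if it is symmetric, the operator
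$\partial_\gamma+\Lambda\partial_\gamma^{-1}\Lambda$ has finite rank, and
$$\Lambda\log|w|\leqslant\partial_\gamma\arg w$$
for every nowhere vanishing solution of $\Lambda w=-i\partial_\gamma w$.
None of the three conditions can be omitted. They replace the seven
conditions of M.I.Belishev and D.V.Korikov.

The same inequality gives a criterion for all compact surfaces,
orientable or not, with any number of boundary components. The
measurements may be restricted to finitely many circles and arcs of the
boundary, the rest of which is insulated.
\end{abstract}

\subsubsection*{0.\,\,Introduction}

\bul By a {\it surface} we mean a smooth\footnote{that is, of class
$C^\infty$} compact connected two-dimensional Riemannian manifold $(M,g)$
with boundary. It may be nonorientable. Let $\Gamma\subset\partial M$ be
a nonempty finite disjoint union of circles and closed arcs. For a smooth
function $f$ on $\Gamma$, let $u=u^f$ be the finite energy solution of
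\begin{align}
\label{Eq 1} &\Delta_g u=0\quad\text{in }M\setminus\partial M,\\
\label{Eq 2} &u=f\quad\text{on }\Gamma,\qquad
\partial_\nu u=0\quad\text{on }\partial M\setminus\Gamma,
\end{align}
with the outward unit normal $\nu$. The Dirichlet-to-Neumann map
({\it DN-map}) is $\Lambda_g f:=\partial_\nu u^f|_\Gamma$. We speak of the
{\it classical case} if $M$ is orientable and $\Gamma=\partial M$ is
connected.

M.Lassas and G.Uhlmann \cite{LU} proved that the DN-map determines the
conformal class of a surface. M.I.Belishev \cite{B} obtained this result
by recovering the algebra of holomorphic functions from $\Lambda_g$. His
approach was extended to nonorientable surfaces and to surfaces with
holes in \cite{BKnon,BBK,Kholes}.

\bul Our subject is the {\it characterization} problem: which operators
are DN-maps? For metrics on the disk, the answer is due to
V.A.Sharafutdinov \cite{Sh}. For oriented surfaces, G.Henkin and V.Michel
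\cite{HM} gave a criterion in terms of decompositions into solutions of
the shock wave equation; in general it produces a surface whose boundary
is only almost smooth.

The work closest to ours is that of M.I.Belishev and D.V.Korikov
\cite{BK} (see also \cite{BKH}). In the classical case they characterize
the DN-maps by seven conditions {\bf i}--{\bf vii}. These require that
the solutions of the boundary Cauchy--Riemann system form an algebra,
which has two closedness properties, obeys an algebraic argument
principle, and contains a local coordinate of a special kind for each
point of $\Gamma$. There are also a finite rank condition and an identity
for invertible elements. A systematic account of the algebraic approach
is given in the thesis \cite{Kthesis}. We have not had access to its full
text, and so do not claim that ours is the first criterion for
nonorientable surfaces.

\bul We show that, for a symmetric operator, all the conditions of
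\cite{BK} except the finite rank one can be replaced by one inequality
(Theorem \ref{T1}). The inequality expresses the subharmonicity of
$\log|w|$ for holomorphic $w$. Even the algebra structure follows from
it. The three resulting conditions are independent. The criterion
extends to every surface and every $\Gamma$ as above (Theorem \ref{T2}).
We also prove that conditions {\bf iii}, {\bf v}, {\bf vi} of \cite{BK}
are superfluous for symmetric nonnegative operators (Theorem \ref{T3}).
Surfaces with a grounded part of the boundary are not treated here.

Several ideas are borrowed. The boundary Cauchy--Riemann system and the
finite rank operator come from \cite{B}, and the use of logarithms of
invertible elements from \cite{BK}. Passing to a double cover, and using
$w^2$ to recognize the holomorphic functions on it, is the method of
\cite{BKnon,BBK}. The surface itself is obtained from the theorem of
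F.R.Harvey and H.B.Lawson \cite{HL}, and our local study of its boundary
by Cauchy integrals follows J.Wermer \cite{W}. Subalgebras of finite
codimension and the ideals they contain were studied by T.W.Gamelin
\cite{G}. The integral of our inequality over $\Gamma$ is the positive
winding condition of H.Alexander and J.Wermer \cite{AW}.

\bul Section 1 contains the statements and the examples which show
independence. Necessity is proved in Section 2 and sufficiency in
Section 3.

\subsubsection*{1.\,\,Main results}

\bul We begin with the classical case. Let $\Gamma$ be a smooth closed
connected curve with length element $d\gamma$, oriented by a unit tangent
field $\gamma$. Let $\Lambda$ be a linear operator on
$C^\infty(\Gamma;\R)$ whose values have zero mean. Its continuity is not
assumed. Denote by $J$ the inverse of $\partial_\gamma$ on the functions
with zero mean. Extend $\Lambda$ to complex functions by linearity and
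put, as in \cite{BK}, $\Upsilon:=\Lambda+i\partial_\gamma$. Thus
$w\in\Ker\Upsilon$ means that
$$
\Lambda\Re w=\partial_\gamma\Im w,\qquad
\Lambda\Im w=-\partial_\gamma\Re w .
$$

\begin{Theorem}\label{T1}
There is an orientable surface with $\partial M=\Gamma$ and
$\Lambda_g=\Lambda$ if and only if the following conditions hold:
\smallskip

\noindent{\bf a.}\,\,\,$\Lambda$ is symmetric:
$\int_\Gamma f_1\Lambda f_2\,d\gamma=\int_\Gamma f_2\Lambda f_1\,d\gamma$
for all $f_1,f_2$;
\smallskip

\noindent{\bf b.}\,\,\,the operator $\partial_\gamma+\Lambda J\Lambda$
has finite rank;
\smallskip

\noindent{\bf c.}\,\,\,every $w\in\Ker\Upsilon$ without zeros obeys
\begin{equation}\label{ineq}
\Lambda\log|w|\,\leqslant\,\partial_\gamma\arg w\qquad\text{on }\Gamma .
\end{equation}
No two of these conditions imply the third.
\end{Theorem}

Let us prove the last assertion at once. Take the unit circle
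$z=e^{i\theta}$ and the DN-map $\Lambda_0e^{in\theta}=|n|e^{in\theta}$ of
the disk. It satisfies {\bf a}, {\bf b}, {\bf c}, and condition {\bf b}
is stable under perturbations of finite rank.

1) Let $\Lambda f=\Lambda_0f+[f(0)-f(\pi)]\cos\theta$. This operator
obeys {\bf b} and is not symmetric. The coefficient of $e^{i\theta}$ in
$\Upsilon w$ shows that $\Ker\Upsilon$ consists of the traces of
holomorphic functions with equal values at $z=\pm1$. For these,
$\Lambda\log|w|=\Lambda_0\log|w|$, so {\bf c} holds.

2) Let $\Lambda e^{in\theta}=(|n|+\lambda_n)e^{in\theta}$, where
$\lambda_n=e^{-|n|}$ for odd $n$ and $\lambda_n=0$ for even $n$. Then
{\bf a} holds and {\bf b} fails. Here $\Ker\Upsilon$ consists of the
traces of even holomorphic functions. Again
$\Lambda\log|w|=\Lambda_0\log|w|$, and {\bf c} holds.

3) In the same formula take $\lambda_{\pm1}=1$ and $\lambda_n=0$
otherwise. Then {\bf a} and {\bf b} hold, and $\Ker\Upsilon$ is the
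algebra of holomorphic functions with $w'(0)=0$. For $w=z^2e^{3z}$,
inequality \eqref{ineq} reads $6\cos\theta\leqslant2+3\cos\theta$, which
is false.

\bul Now let $\Gamma$ be any nonempty finite disjoint union of oriented
smooth circles and closed arcs, with length element $d\gamma$. If there
are arcs, the current $\Lambda_gf$ may be singular at their endpoints. To
allow for this, fix a function $\rho$ which is smooth and positive off
the endpoints and equals $\sqrt s$ near them, where $s$ is the distance
to the endpoint. If there are no arcs, put $\rho\equiv1$. Denote
$$
\sF:=C^\infty(\Gamma;\R),\quad
\sG:=\Big\{q\in\rho^{-1}\sF\ \Big|\ \int_\Gamma q\,d\gamma=0\Big\},\quad
\sS:=\sF+i\rho\sF .
$$
Note that $\sS$ is a real algebra. With a linear operator
$\Lambda:\sF\to\sG$ we associate the real spaces
\begin{align*}
&\sL:=\{w\in\sS\ |\ \Lambda\Re w=\partial_\gamma\Im w\},\\
&\sE:={\rm span}_\R\,\{w\ |\ w\in\sL,\ \ w^2\in\sL,\ \
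\Re w\ne{\rm const}\}.
\end{align*}
Equalities and inequalities between elements of $\rho^{-1}\sF$ are
understood off the endpoints.

\begin{Theorem}\label{T2}
There is a surface with $\Gamma\subset\partial M$ and $\Lambda_g=\Lambda$
if and only if the following conditions hold:
\smallskip

\noindent{\bf a$'$.}\,\,\,$\Lambda$ is symmetric and $\Lambda\sF=\sG$;
\smallskip

\noindent{\bf b$'$.}\,\,\,$\Re\sE$ has finite codimension in $\sF$;
\smallskip

\noindent{\bf c$'$.}\,\,\,every $w\in\sE$ without zeros obeys
\eqref{ineq}.
\smallskip

\noindent In this case $\sE$ is a real algebra. For any such surface,
$\partial M=\Gamma$ if and only if $-1$ is a sum of two squares in $\sE$.
Moreover, $M$ is orientable with $\partial M=\Gamma$ if and only if $-1$
is a square in $\sE$.
\end{Theorem}

The orientations of the components of $\Gamma$ may be chosen arbitrarily.
The assertion on two squares is an analog of E.Witt's theorem on real
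algebraic curves without real points.

\bul Finally, we return to the classical case and give a criterion
without inequality \eqref{ineq}. The conditions are numbered as in
\cite{BK}.

\begin{Theorem}\label{T3}
In the setting of Theorem \ref{T1}, $\Lambda$ is the DN-map of an
orientable surface with $\partial M=\Gamma$ if and only if it is
symmetric, nonnegative, and has the following properties:
\smallskip

\noindent{\bf i.}\,\,\,$\Ker\Upsilon$ is an algebra containing the
constants;
\smallskip

\noindent{\bf ii.}\,\,\,a smooth quotient $w$ of two elements of
$\Ker\Upsilon$ lies in $\Ker\Upsilon$ as soon as $P(w)$ does for some
nonconstant polynomial $P$;
\smallskip

\noindent{\bf iv.}\,\,\,condition {\bf b} holds;
\smallskip

\noindent{\bf vii.}\,\,\,equality holds in \eqref{ineq} whenever $w$ and
$1/w$ lie in $\Ker\Upsilon$.
\end{Theorem}

The operator of example 3) has all these properties except {\bf ii}.
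Indeed, if $w$ is invertible in its algebra $\Ker\Upsilon$, then
$\log w\in\Ker\Upsilon$, which gives {\bf vii}. So in Theorem \ref{T1}
one cannot replace {\bf c} by {\bf i} and {\bf vii}.

\subsubsection*{2.\,\,Necessity}

We work in the setting of Theorem \ref{T2} and return to the classical
case at the end of the section.

\bul Take two copies of $\Gamma$ and glue each endpoint to its twin. With
$t=\pm\sqrt s$ as a coordinate near the glued points, we get a smooth
closed curve $\Sigma\supset\Gamma$. The exchange of the copies is a
smooth involution $\tau$ of $\Sigma$. Extend the orientation of $\Gamma$
to $\Sigma$ so that $\tau$ reverses it, and put
$$a^\dagger:=\overline{a\circ\tau}.$$
By Whitney's theorem on even functions, restriction to $\Gamma$
identifies the smooth real $\tau$-even functions on $\Sigma$ with $\sF$,
the $\tau$-odd ones with $\rho\sF$, and the smooth functions obeying
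$w^\dagger=w$ with $\sS$. Likewise, the smooth real 1-forms with
$\tau^*\beta=\beta$ and with $\tau^*\beta=-\beta$ are identified with
$\sF\,d\gamma$ and with $\rho^{-1}\sF\,d\gamma$, respectively. We use
these identifications throughout.

A {\it bordered Riemann surface} is a smooth compact two-dimensional
manifold $X$ with a complex structure smooth up to $\partial X$. It may
be disconnected, but each component must have nonempty boundary. We write
$\cO(X)$ for the algebra of holomorphic functions smooth up to
$\partial X$, and identify them with their traces. We often use
{\it boundary uniqueness}: a meromorphic function or 1-form on a
connected surface, which is continuous up to a boundary arc and vanishes
along it, is zero. The Hodge operator is denoted by $\star$, so that
$d\,\Im W=\star\,d\,\Re W$ for holomorphic $W$.

\bul Let $(M,g)$ be a surface with $\Gamma\subset\partial M$. Its
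{\it double} $X$ (cf.\ \cite{AG}) is obtained from the orientation cover
of $M$ by gluing the two points over each point of
$\overline{\partial M\setminus\Gamma}$. Isothermal coordinates make $X$ a
bordered Riemann surface, as follows. Near a point of $\partial M$ take
such a coordinate $z$, smooth up to the boundary, with $\Im z\geqslant0$
and $z$ real on $\partial M$. At a point of $\partial M\setminus\Gamma$
use $z$ on one sheet and $\bar z$ on the other. At an endpoint of
$\Gamma$ arrange that $z=0$ there and $z\geqslant0$ on $\Gamma$, and use
$\zeta=\sqrt z$ on one sheet and $-\bar\zeta$ on the other.

Along the boundary the last coordinate equals $\pm t\sqrt{z(s)/s}$.
Hence $\partial X=\Sigma$ as smooth curves. We label the two lifts of
each component of $\Gamma$ so that $\Sigma$ has the boundary orientation.
The exchange of the sheets is an antiholomorphic involution of $X$ which
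extends $\tau$; we keep the same letter for it. Its fixed set is
$\overline{\partial M\setminus\Gamma}$, and $M=X/\tau$.

The construction can be reversed. Let $X$ be a bordered Riemann surface
with oriented boundary $\Sigma$, and let $\tau$ extend to an
antiholomorphic involution of $X$. At an interior fixed point there is a
coordinate $\zeta$ with $\zeta\circ\tau=\bar\zeta$. At a fixed point on
$\Sigma$, take a coordinate $\zeta_0$ which is centered there, has values
in the upper half-plane, and is real on $\Sigma$. Then
$\zeta:=\zeta_0-\zeta_0^\dagger$ is another such coordinate, and
$\zeta\circ\tau=-\bar\zeta$. The functions $\zeta$ and $\zeta^2$,
respectively, serve as boundary charts on $M:=X/\tau$. In the second
case $\zeta^2|_\Gamma$ is a smooth function of $s=t^2$ with nonzero
derivative. So $M$ is a smooth compact manifold with a conformal
structure, possibly disconnected, and $\Gamma$ is smoothly embedded in
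$\partial M$. Choose a conformal metric $g$ which induces $d\gamma$ on
$\Gamma$. Then $X$ is the double of $(M,g)$.

For $f\in\sF$, let $U^f$ be the harmonic function on $X$ equal to $f$ on
$\Sigma$. It is smooth and even, so it descends to the solution of
\eqref{Eq 1}, \eqref{Eq 2}. Therefore
\begin{equation}\label{DN}
\Lambda_gf\,d\gamma=\star\,dU^f|_\Sigma .
\end{equation}
In particular, if $k\in\cO(X)$ has no zeros and $k^\dagger=k$, then
\begin{equation}\label{units}
\Lambda_g\log|k|=\partial_\gamma\arg k .
\end{equation}

\bul We need two standard facts on invertible functions.

\begin{Lemma}\label{L1}
Let $X$ be a bordered Riemann surface. For each smooth
$\phi:X\to S^1\subset\C$ there is $u\in C^\infty(X;\C)$ such that
$\phi e^u\in\cO(X)$. The functions $\log|h|$, where $h$ is invertible in
$\cO(X)$, span $C^\infty(\partial X;\R)$.
\end{Lemma}

\begin{proof}
Embed $X$ in a Riemann surface without compact components. There the
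equation $\bar\partial u=\beta$ is solvable for every smooth $(0,1)$-form
$\beta$ (\cite{F}, Theorem 25.6). Taking for $\beta$ an extension of
$-\bar\partial\phi/\phi$, we get the first assertion.

Every integral class in $H^1(X;\R)$ is represented by
$(2\pi)^{-1}d\arg\phi$ for some $\phi$. Hence there are invertible $h_j$
such that the forms $d\arg h_j=\star\,d\log|h_j|$ give a basis of
$H^1(X;\R)$. Let $U$ be a harmonic function smooth on $X$. For suitable
real $c_j$, the function $U-\sum c_j\log|h_j|$ has a single-valued
conjugate. So it equals $\Re W=\log|e^W|$ with $W\in\cO(X)$.
\end{proof}

\bul Let $\Lambda=\Lambda_g$, and put
$\cO_\tau(X):=\{W\in\cO(X)\ |\ W^\dagger=W\}$. We claim that
\begin{equation}\label{E=O}
\sE=\cO_\tau(X).
\end{equation}
If the periods of $\star\,dU^f$ vanish, then $U^f=\Re W$ with
$W\in\cO(X)$, and $(W+W^\dagger)/2\in\cO_\tau(X)$ has the same real part.
So $\Re\,\cO_\tau(X)$ has finite codimension in $\sF$. In particular,
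$\cO_\tau(X)$ is spanned by its elements with nonconstant real part. By
\eqref{DN}, the algebra $\cO_\tau(X)$ lies in $\sL$. Hence
$\cO_\tau(X)\subset\sE$.

Conversely, let $w,w^2\in\sL$ and $\Re w\ne{\rm const}$. For $m=1,2$ put
$$
\omega_m:=dU_m+i\star dU_m,\qquad U_m:=U^{\Re (w^m)} .
$$
These forms are holomorphic, and $\omega_m=d(w^m)$ along $\Sigma$ by
\eqref{DN}. Since $M$ is connected and $U_1$ is even and nonconstant,
$\omega_1$ does not vanish identically on any component of $X$. So the
set $\Sigma_0\subset\Sigma$ where $\omega_1\ne0$ is open and dense.

The meromorphic function $W:=\omega_2/(2\omega_1)$ is smooth near
$\Sigma_0$ and equals $w$ on $\Sigma_0$. Then $dW-\omega_1$ vanishes
along $\Sigma_0$, whence $dW=\omega_1$ by boundary uniqueness. Therefore
$W$ has no poles and is smooth on $X$. It equals $w$ on $\Sigma$, so
$W\in\cO_\tau(X)$. This proves \eqref{E=O} and {\bf b$'$}.

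\bul By \eqref{DN} and Green's formula, $\Lambda$ is symmetric and maps
$\sF$ into $\sG$. If $q\in\sG$, the form $q\,d\gamma$ has zero integral
over the boundary of each component of $X$. Hence the Neumann problem
$\star\,dU|_\Sigma=q\,d\gamma$ has a smooth harmonic solution. The even
part of $U$ is also a solution, which proves {\bf a$'$}.

Let $w\in\cO_\tau(X)$ have no zeros on $\Gamma$, and hence none on
$\Sigma$. The function $\log|w|-U^{\log|w|}$ is subharmonic in $X$,
smooth near $\Sigma$, and zero on $\Sigma$. So it is nonpositive, and its
outward normal derivative is nonnegative. As $\star\,d\log|w|=d\arg w$,
this is \eqref{ineq}. Thus {\bf c$'$} holds.

\bul We turn to the squares. If $w\in\cO_\tau(X)$ and $w^2=-1$, then $w$
is locally constant, and $\tau$ exchanges the sets $\{w=i\}$ and
$\{w=-i\}$. Such a $w$ exists exactly when $X$ is disconnected, that is,
when $M$ is orientable and $\partial M=\Gamma$.

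If $\partial M\ne\Gamma$, then $\tau$ has fixed points. All elements of
$\cO_\tau(X)$ are real there, so $-1$ is not a sum of squares.

Let $\partial M=\Gamma$. Then $\tau$ acts freely, and the odd complex
functions on $X$ are the sections of a real vector bundle of rank two
over $M$. Since $M$ retracts by deformation onto a graph, this bundle has
a smooth section without zeros. So there is $\phi:X\to S^1$ with
$\phi\circ\tau=-\phi$, that is, $\phi\phi^\dagger=-1$. Take
$h_0=\phi e^u\in\cO(X)$ from Lemma \ref{L1}. Then
$h_0h_0^\dagger=-e^{u+u^\dagger}$ is holomorphic, so
$u+u^\dagger\in\cO_\tau(X)$. The function $h:=h_0e^{-(u+u^\dagger)/2}$
obeys $hh^\dagger=-1$. Writing $h=w_1+iw_2$ with
$w_1,w_2\in\cO_\tau(X)$, we get $w_1^2+w_2^2=-1$.

\bul In the classical case, orient $M$ so that $\gamma$ gives the
boundary orientation. Then $\Ker\Upsilon=\cO(M)$, and conditions {\bf i},
{\bf ii}, {\bf iv}, {\bf vii} hold (\cite{BK}, Section 2). Symmetry and
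nonnegativity follow from Green's formula. The subharmonicity argument
above, applied on $M$, gives {\bf c}.
\smallskip

{\it This completes the proof of necessity in Theorems
\ref{T1}--\ref{T3}, and of the last part of Theorem \ref{T2}.}

\subsubsection*{3.\,\,Sufficiency}

\bul We first fix the terminology and state the theorem on which the
construction rests. Let $\Sigma$ be a smooth closed oriented curve, not
necessarily connected. The {\it weak topology} on $C^\infty(\Sigma;\C)$
is defined by the functionals $a\mapsto\int_\Sigma a\beta$, where $\beta$
runs over the smooth 1-forms. Multiplication by a fixed smooth function
is weakly continuous, so the weak closure of a subalgebra is a
subalgebra. A subspace of $C^\infty(\Sigma;\R)$ is called {\it regular}
if it is weakly closed and has finite codimension. Equivalently, it is
the annihilator of a finite-dimensional space of smooth real 1-forms.

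The following is the one-dimensional case of the Harvey--Lawson theorem
\cite{HL}; see also the introduction to \cite{AW}.

\begin{Theorem}\label{THL}
Let $K\subset\C^k$, $k\geqslant2$, be a smooth closed oriented embedded
curve, not necessarily connected, such that $\int_K\omega=0$ for all
holomorphic 1-forms $\omega$ on $\C^k$. Then there are a bounded analytic
subset $V$ of $\C^k\setminus K$ of pure dimension one, with irreducible
components $V_l$, and nonzero integers $n_l$, such that
$\sum_l|n_l|\,{\rm area}(V_l)<\infty$ and
\begin{equation}\label{Stokes}
\sum_l n_l\int_{V_l}d\alpha=\int_K\alpha
\end{equation}
for every smooth 1-form $\alpha$ on $\C^k$.
\end{Theorem}

The plan is as follows. Lemma \ref{L2} attaches a bordered Riemann
surface, smooth at every boundary point, to a suitable algebra of
functions on a curve. Next we derive such an algebra from inequality
\eqref{ineq} for functions close to $1$. At the end we use \eqref{ineq}
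once more to identify $\Lambda$ with the DN-map.

\begin{Lemma}\label{L2}
Let $A\subset C^\infty(\Sigma;\C)$ be a weakly closed complex algebra
containing $1$. Suppose that $\Re A$ is regular and
$\int_\Sigma a\,db=0$ for all $a,b\in A$. Then there is a bordered
Riemann surface $X$, whose boundary is $\Sigma$ as an unoriented smooth
curve, such that:
\begin{enumerate}
\item $A$ is a subalgebra of finite codimension in $\cO(X)$, and
$v\,\cO(X)\subset A$ for some $v\in A$ without zeros on $\Sigma$;
\item if $X'$ is a bordered Riemann surface with boundary $\Sigma$ and
$A\subset\cO(X')$, then the identity of $\Sigma$ extends to a
biholomorphism $X'\to X$;
\item if $\int_\Sigma d\arg a\geqslant0$ for all $a\in A$ without zeros
on $\Sigma$, then $\Sigma$ has the boundary orientation.
\end{enumerate}
\end{Lemma}

The proof occupies the next four steps.

\bul We show that for each $x\in\Sigma$ there is $w\in A$ with
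\begin{equation}\label{peak}
w(x)=0,\qquad w'(x)\ne0,\qquad \Re w>0\ \text{ on }\Sigma\setminus\{x\},
\end{equation}
where the prime is the derivative in a local parameter.

Let $\Re A$ be the annihilator of the finite-dimensional space $N$ of
smooth real forms. Take a smooth $f_0\geqslant0$ which vanishes only at
$x$ and has $f_0''(x)>0$. The functionals
$\beta\mapsto\int_\Sigma pf_0\beta$, with smooth $p>0$, form a convex
subset of $N^*$. If it does not contain $0$, there is a nonzero
$\beta\in N$ with $\int_\Sigma pf_0\beta\geqslant0$ for all $p>0$. Then
$\beta\geqslant0$. But $\int_\Sigma\beta=0$, because $1\in\Re A$, and we
get a contradiction. Hence there is $w\in A$ with $\Re w=pf_0$ for some
$p>0$. Subtracting an imaginary constant, we have $w(x)=0$.

Suppose that $w'(x)=0$. The functional $f\mapsto f'(x)$ is not given by a
smooth form, so it does not vanish on $\Re A$. Hence there is $b\in A$
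with $b(x)=0$ and $b'(x)=i$. Its real part vanishes to the second order
at $x$. So $w+\varepsilon b$ obeys \eqref{peak} for small
$\varepsilon>0$.

Let $w$ obey \eqref{peak}, and let $D$ be a sufficiently small open disk
centered at $0$. Then $I:=w^{-1}(D)$ is an open arc, $w$ embeds it in
$D$, and $w(I)$ divides $D$ into two domains $D^+$ and $D^-$. We denote
by $D^-$ the one containing $D\cap\{\Re z<0\}$. It lies in the unbounded
component of $\C\setminus w(\Sigma)$.

Choose finitely many such triples $(w_j,D_j,I_j)$ so that the arcs $I_j$
cover $\Sigma$. Let $F:\Sigma\to\C^k$ be any map with components in $A$
whose first components are the $w_j$. Then $F$ is an embedding.

\bul Put $K:=F(\Sigma)$. The condition $\int_\Sigma a\,db=0$ gives
$\int_K\omega=0$ for forms with polynomial coefficients, and by
approximation for all holomorphic forms. Let $V$ be given by Theorem
\ref{THL}. The set $V\cup K$ is compact. We describe its part on which
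the coordinate $z_j$ takes values in $D_j$.

Over a component of $\C\setminus w_j(\Sigma)$, the projection $z_j$ of
$V$ is proper. Its fibers are compact analytic subsets of $\C^k$, hence
finite. So it is a finite branched covering, possibly empty. Since $V$ is
bounded, the covering is empty over the unbounded component, and in
particular over $D_j^-$.

Let $z\notin w_j(\Sigma)$ be a point over a neighborhood of which the
covering is unbranched and $V$ is nonsingular. Such points form the
complement of a discrete set. For a polynomial $p$ on $\C^k$, apply
\eqref{Stokes} to $\alpha=\chi(z_j)\,p\,dz_j/(z_j-z)$. Here $\chi$ is
smooth, vanishes near $z$, and equals $1$ outside a small disk about $z$.
We obtain
\begin{equation}\label{trace}
\sum_{y\in V,\ z_j(y)=z}n(y)\,p(y)=C_p(z):=
\frac1{2\pi i}\int_\Sigma\frac{p(F)\,dw_j}{w_j-z},
\end{equation}
where $n(y)=n_l$ for $y\in V_l$. In particular, $C_p=0$ in $D_j^-$.

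By the Sokhotski--Plemelj formulas, $C_p|_{D_j^+}$ is smooth up to the
arc $w_j(I_j)$, and its boundary values are
$\sigma_j\,p(F)\circ w_j^{-1}$. Here $\sigma_j=1$ if $D_j^+$ lies to the
left of the arc, and $\sigma_j=-1$ otherwise. Put
$$\Phi_j:=\sigma_j\,(C_{z_1},\dots,C_{z_k})\qquad\text{in }D_j^+ .$$
This map is holomorphic, smooth up to the arc, and equals
$F\circ w_j^{-1}$ on the arc. By boundary uniqueness,
$C_p=\sigma_j\,p\circ\Phi_j$ for all $p$. Polynomials interpolate any
values on a finite set and $n(y)\ne0$. So \eqref{trace} shows that the
fiber over $z\in D_j^+$ is the single point $\Phi_j(z)$. By continuity,
the same holds over the excluded discrete set.

Next, no point $y\in V$ lies over the arc $w_j(I_j)$. Indeed, suppose
that $y$ does. If $z_j$ is nonconstant on a local branch of $V$ at $y$,
it is open there and takes values in $D_j^-$, which is impossible.
Otherwise $z_j$ is constant on some $V_l\ni y$. Then
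$\overline{V_l}\setminus V_l$ contains at most one point, since only one
point of $K$ lies over $z_j(y)$. By the maximum principle all coordinates
are constant on $V_l$, a contradiction. Thus
\begin{equation}\label{graph}
(V\cup K)\cap\{z_j\in D_j\}=\Phi_j\big(D_j^+\cup w_j(I_j)\big).
\end{equation}

The open sets $\{z_j\in D_j\}$ cover $K$. So near $K$ the set $V\cup K$
is a smooth complex curve with boundary $K$ and with charts $z_j$. The
singular points of $V$ are isolated and stay away from $K$, hence are
finite in number. Let $X$ be the normalization of $V$, with
$\Sigma\cong K$ attached as the boundary. It is compact, and each of its
components meets $\Sigma$ by the maximum principle. So $X$ is a bordered
Riemann surface, and the components of $F$ belong to $\cO(X)$.

For $z\in D_j^+$ we have
$2\pi\sigma_j=2\pi C_1(z)=\int_\Sigma d\arg(w_j-z)$. Under the hypothesis
of assertion 3, all $\sigma_j$ equal $1$. This proves assertion 3.

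\bul Let $X'$ be any bordered Riemann surface with boundary $\Sigma$, to
which $F$ extends as a map $\tilde F$ with components in $\cO(X')$. We
show that $X'$ is biholomorphic to $X$ by a map fixing $\Sigma$.

By the maximum principle, the extension $\tilde w_j$ of $w_j$ omits the
unbounded component of $\C\setminus w_j(\Sigma)$, and so omits $D_j^-$.
It is not equal to a constant from $D_j$ on any component of $X'$,
because $w_j$ is injective on $w_j^{-1}(D_j)$. By the open mapping
theorem, it takes no value from $w_j(I_j)$ at interior points. Hence
$\tilde F$ maps the interior of $X'$ into $\C^k\setminus K$.

Near a point of $I_j$, the function $\tilde w_j$ is a diffeomorphism onto
a one-sided neighborhood of a piece of $w_j(I_j)$, necessarily on the
side of $D_j^+$. There $\tilde F=\Phi_j\circ\tilde w_j$ by boundary
uniqueness. By \eqref{graph}, the analytic subset $\tilde F^{-1}(V)$ of
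the interior of $X'$ contains a collar of $\Sigma$. So it is the whole
interior.

Therefore $\tilde F$ lifts to a holomorphic map $\pi:X'\to X$. This map
is the identity on $\Sigma$, is a diffeomorphism near $\Sigma$, and obeys
$\pi^{-1}(\Sigma)=\Sigma$. Thus it is a branched covering of degree one
over every component of $X$, that is, a biholomorphism. This proves
assertion 2.

For $a\in A$, carry out the construction of the previous step with
$(F,a)$ in place of $F$. It gives a surface $X'$ to which both $F$ and
$a$ extend. By what we have just proved, $a\in\cO(X)$. So
$A\subset\cO(X)$.

\bul The space $\Re A$ has finite codimension in $\Re\,\cO(X)$, and the
elements of $\cO(X)$ with zero real part are locally constant. Hence
$\dim\cO(X)/A<\infty$. The algebra $A$ acts on this quotient by
multiplication. The kernel of the action,
$$\mathfrak c:=\{a\in A\ |\ a\,\cO(X)\subset A\},$$
is weakly closed and has finite codimension in $A$.

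Suppose that all elements of $\mathfrak c$ vanish at some $x\in\Sigma$.
Then the functional $a\mapsto a(x)$ factors through $A/\mathfrak c$, and
so is weakly continuous on $A$. Take $w$ from \eqref{peak}. The functions
$e^{-nw}$ belong to $A$, being uniform limits of polynomials in $w$. As
$n\to\infty$ they tend weakly to zero, by dominated convergence, but they
equal $1$ at $x$. This is a contradiction.

By compactness, there are $v_1,\dots,v_r\in\mathfrak c$ without common
zeros on $\Sigma$. The vectors $\lambda\in\C^r$ for which
$\sum\lambda_lv_l$ has a zero on $\Sigma$ form a smooth image of a
manifold of real dimension $2r-1$. Any other $\lambda$ gives the required
function $v$. Lemma \ref{L2} is proved.

\bul We now prove sufficiency in Theorems \ref{T1} and \ref{T2}
together. From here on, $\Sigma$ is the double of $\Gamma$ from
Section 2, and $\sS$ carries the weak topology of $C^\infty(\Sigma;\C)$.
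Put $E:=\sE$ in the case of Theorem \ref{T2}. In the case of Theorem
\ref{T1}, put $E:=\Ker\Upsilon=\sL\cap i\sL$, where the multiplication by
$i$ is performed on $\Gamma$. Our first goal is to show that $E$ is a
weakly closed real algebra.

The operator $\Lambda$ is symmetric and its values have zero mean, so
$\Lambda1=0$. It follows that $1\in E$. For Theorem \ref{T2}, note that
{\bf b$'$} provides at least one generator $w_0$ of $\sE$, and $w_0+1$ is
then a generator as well. By symmetry, a function $w\in\sS$ lies in $\sL$
if and only if
\begin{equation}\label{weak}
\int_\Gamma\big(\Re w\,\Lambda\varphi+\Im w\,\partial_\gamma\varphi\big)
\,d\gamma=0\qquad\text{for all }\varphi\in\sF .
\end{equation}
No boundary terms appear, since $\Im w$ vanishes at the endpoints. Hence
$\sL$ is weakly closed.

Let $\eta\in E$, and apply \eqref{ineq} to $w=1+\varepsilon\eta$ with
small real $\varepsilon$. Both sides have zero integral over $\Gamma$,
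because the principal branch of $\arg w$ belongs to $\rho\sF$. So
equality holds, which means that $\log(1+\varepsilon\eta)\in\sL$.
Substituting the uniformly convergent power series in $\varepsilon$ into
\eqref{weak}, we get $\eta^n\in\sL$ for all $n$. By polarization, all
products of elements of $E$ lie in $\sL$. Therefore the weak closure $B$
of the real algebra generated by $E$ is an algebra contained in $\sL$.

In the case of Theorem \ref{T1}, $B$ is invariant under multiplication by
$i$ on $\Gamma$, so $B\subset\sL\cap i\sL=E$. In the case of Theorem
\ref{T2}, every $w\in B$ with nonconstant real part is a generator of
$\sE$. Every other $w\in B$ is the difference $(w+w_0)-w_0$ of two
generators. Thus $B=E$ in both cases.

\bul Next, $\Re E$ and $\Im E$ are weakly closed and have finite
codimension in $\sF$ and in $\rho\sF$, respectively.

For Theorem \ref{T1} this is immediate. The operator
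$S:=\partial_\gamma+\Lambda J\Lambda$ is skew-symmetric, and
$\Re E=\Im E=\Ker S$. This space is the annihilator of the range of $S$,
which is finite-dimensional and consists of smooth functions.

In the case of Theorem \ref{T2}, condition {\bf a$'$} shows that
$\Ker\Lambda$ consists of the constants. So both maps
$\Re:\sL\to\sF$ and $\Im:\sL\to\rho\sF$ have finite-dimensional kernels.
By {\bf b$'$}, $E$ has finite codimension in $\sL$. The range of the
first map consists of those $f$ for which $\Lambda f$ has zero integral
over each component of $\Gamma$. It is weakly closed and has finite
codimension, by symmetry. The second map is onto, by {\bf a$'$}. On their
ranges the two maps have the right inverses
$$
f\mapsto f+iJ\Lambda f,\qquad h\mapsto G\partial_\gamma h+ih .
$$
Here $J$ is the primitive which has zero mean on each circle and vanishes
at the endpoints of the arcs. The operator $G:\sG\to\sF$ is the inverse
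of $\Lambda$ normalized by $\int_\Gamma\rho^{-1}Gq\,d\gamma=0$.

Both right inverses are weakly continuous. Indeed, any $p\in\sF$ can be
written as $\partial_\gamma\psi_1+c_1$, with $\psi_1\in\sF$ and with
$c_1$ constant on each circle and zero on the arcs. Any
$q\in\rho^{-1}\sF$ can be written as $\Lambda\psi_2+c_2\rho^{-1}$, with
$\psi_2\in\sF$ and $c_2\in\R$. Then
$$
\int_\Gamma p\,J\Lambda f\,d\gamma=-\int_\Gamma f\,\Lambda\psi_1\,d\gamma,
\qquad
\int_\Gamma q\,G\partial_\gamma h\,d\gamma
=-\int_\Gamma h\,\partial_\gamma\psi_2\,d\gamma .
$$
The image of $E$ under either map is the preimage of $E+Z$ under the
corresponding right inverse, where $Z$ is the kernel of the map. Since
$E+Z$ is weakly closed and has finite codimension in $\sL$, the claim
follows.

\bul Regard $E$ as an algebra of functions on $\Sigma$ obeying
$w^\dagger=w$, and put
$$A:=E+iE\subset C^\infty(\Sigma;\C).$$
Now $i$ is the constant on the whole of $\Sigma$. Thus the sum is direct,
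$A^\dagger=A$, and $E=\{a\in A\ |\ a^\dagger=a\}$. The algebra $A$ is
weakly closed. The space $\Re A$ is the direct sum of its even part
$\Re E$ and its odd part $\Im E$, so it is regular.

For $w_1,w_2\in E$, formula \eqref{weak} with $w=w_1$ and
$\varphi=\Re w_2$ gives
\begin{equation}\label{moment}
\Im\int_\Gamma w_1\,dw_2=\int_\Gamma\big(\Re w_1\,\Lambda\Re w_2+
\Im w_1\,\partial_\gamma\Re w_2\big)\,d\gamma=0 .
\end{equation}
Since $\int_\Sigma w_1\,dw_2=2i\,\Im\int_\Gamma w_1\,dw_2$, we get
$\int_\Sigma a\,db=0$ for all $a,b\in A$. Finally, if $a\in A$ has no
zeros, then $aa^\dagger\in E$, and \eqref{ineq} yields
$$
\int_\Sigma d\arg a=\int_\Gamma d\arg(aa^\dagger)\geqslant
\int_\Gamma\Lambda\log|aa^\dagger|\,d\gamma=0 .
$$
So Lemma \ref{L2} provides a bordered Riemann surface $X$ with oriented
boundary $\Sigma$, and a function $v$.

Let $X'$ be $X$ with the conjugate complex structure, and with the
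boundary point $\tau x$ relabeled as $x$. For $a\in A$, the function
$\overline{a^\dagger}$ is holomorphic on $X'$ and has the trace $a$. By
assertion 2 of Lemma \ref{L2}, $\tau$ extends to an antiholomorphic
diffeomorphism of $X$. Its square is holomorphic and fixes $\Sigma$
pointwise, so it is the identity. As explained in Section 2, $X$ is the
double of $M:=X/\tau$, endowed with a metric $g$ which induces $d\gamma$
on $\Gamma$.

\bul It remains to prove that $\Lambda=\Lambda_g$. Put $v_0:=vv^\dagger$.
Let $h$ be invertible in $\cO(X)$, and put $k:=hh^\dagger$. For every
integer $n$, the function $v_0k^n$ lies in $v\,\cO(X)\subset A$ and is
invariant under $\dagger$. So it belongs to $E$, and it has no zeros on
$\Gamma$. Inequality \eqref{ineq} gives
$$
n\,\big(\Lambda\log|k|-\partial_\gamma\arg k\big)\leqslant
\partial_\gamma\arg v_0-\Lambda\log|v_0|,\qquad n\in\mathbb Z .
$$
The right-hand side does not depend on $n$. Hence, with regard to
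\eqref{units},
$$\Lambda\log|k|=\partial_\gamma\arg k=\Lambda_g\log|k| .$$
Now $\log|k|=\log|h|+\log|h|\circ\tau$, and by Lemma \ref{L1} these
functions span $\sF$. Therefore $\Lambda=\Lambda_g$.

Every component of $M$ meets $\Gamma$, and the indicator function of the
intersection lies in $\Ker\Lambda_g$. In the case of Theorem \ref{T2},
this kernel consists of the constants. In the case of Theorem \ref{T1},
$\Gamma$ is connected. So $M$ is connected in both cases. Moreover, in
the case of Theorem \ref{T1} the algebra $E\subset\cO_\tau(X)$ contains
the function equal to $i$ on $\Gamma$, whose square is $-1$. By
Section 2, $M$ is orientable and $\partial M=\Gamma$.
\smallskip

{\it Theorems \ref{T1} and \ref{T2} are proved.}

\bul Finally, assume the conditions of Theorem \ref{T3}. We apply Lemma
\ref{L2} directly to the curve $\Gamma$ and the algebra
$A:=\Ker\Upsilon$. As above, symmetry implies that $A$ is weakly closed,
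and $\Re A=\Ker S$ is regular by {\bf iv}. Formula \eqref{moment},
applied to $w_1$ and to $iw_1$, gives $\int_\Gamma w_1\,dw_2=0$ on $A$.
We obtain a bordered Riemann surface $X$ with boundary $\Gamma$, which is
connected because $\Gamma$ is.

For a nonconstant $w\in A$, Stokes' formula gives
$$
0\leqslant\int_\Gamma\Re w\,\Lambda\Re w\,d\gamma
=\int_\Gamma\Re w\,d\,\Im w=\pm\int_X d\,\Re w\wedge d\,\Im w ,
$$
with the plus sign exactly when $\Gamma$ has the boundary orientation.
The last integral is positive, so the sign is plus. Choose a conformal
metric $g$ on $X$ which induces $d\gamma$.

Any $h\in\cO(X)$ is the quotient $(vh)/v$ of two elements of $A$. Since
$\cO(X)/A$ is finite-dimensional, the powers $h,h^2,\dots$ are linearly
dependent modulo $A$. By {\bf ii}, $h\in A$. Thus $A=\cO(X)$. For every
invertible $h\in\cO(X)$, condition {\bf vii} now gives
$\Lambda\log|h|=\partial_\gamma\arg h=\Lambda_g\log|h|$. By Lemma
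\ref{L1}, $\Lambda=\Lambda_g$.
\smallskip

{\it Theorem \ref{T3} is proved.}

\begin{thebibliography}{99}

\bibitem{AW} H.Alexander, J.Wermer. Linking numbers and boundaries of
varieties. {\it Ann. of Math.}, 151 (2000), 125--150.

\bibitem{AG} N.L.Alling, N.Greenleaf. {\it Foundations of the Theory of
Klein Surfaces}. Lecture Notes in Math., 219, Springer, 1971.

\bibitem{BBK} A.V.Badanin, M.I.Belishev, D.V.Korikov. Electric Impedance
Tomography problem for surfaces with internal holes. arXiv:2104.07754.

\bibitem{B} M.I.Belishev. The Calderon problem for two-dimensional
manifolds by the BC-method. {\it SIAM J. Math. Anal.}, 35 (2003),
172--182.

\bibitem{BKnon} M.I.Belishev, D.V.Korikov. On the EIT problem for
nonorientable surfaces. arXiv:2009.08367.

\bibitem{BK} M.I.Belishev, D.V.Korikov. On characterization of
Dirichlet-to-Neumann map of Riemannian surface with boundary.
arXiv:2103.03944.

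\bibitem{BKH} M.I.Belishev, D.V.Korikov. On characterization of Hilbert
transform of Riemannian surface with boundary. {\it Complex Anal. Oper.
Theory}, 16 (2022), article 10.

\bibitem{F} O.Forster. {\it Lectures on Riemann Surfaces}. Springer,
1981.

\bibitem{G} T.W.Gamelin. Embedding Riemann surfaces in maximal ideal
spaces. {\it J. Funct. Anal.}, 2 (1968), 123--146.

\bibitem{HL} F.R.Harvey, H.B.Lawson. On boundaries of complex analytic
varieties, I. {\it Ann. of Math.}, 102 (1975), 223--290.

\bibitem{HM} G.Henkin, V.Michel. On the explicit reconstruction of a
Riemann surface from its Dirichlet-Neumann operator. {\it Geom. Funct.
Anal.}, 17 (2007), 116--155.

\bibitem{Kholes} D.V.Korikov. On the electric impedance tomography
problem for nonorientable surfaces with internal holes. {\it Algebra i
Analiz}, 34:5 (2022), 53--74.

\bibitem{Kthesis} D.V.Korikov. {\it Electric Impedance Tomography of
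Surfaces}. D.Sc. thesis, St.~Petersburg Department of the Steklov
Mathematical Institute, 2025 (in Russian).

\bibitem{LU} M.Lassas, G.Uhlmann. On determining a Riemannian manifold
from the Dirichlet-to-Neumann map. {\it Ann. Sci. \'Ecole Norm. Sup.}, 34
(2001), 771--787.

\bibitem{Sh} V.A.Sharafutdinov. The geometric problem of electrical
impedance tomography in the disk. {\it Sibirsk. Mat. Zh.}, 52:1 (2011)
(in Russian).

\bibitem{W} J.Wermer. The hull of a curve in $\C^n$. {\it Ann. of Math.},
68 (1958), 550--561.

\end{thebibliography}

\end{document}
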